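\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\prob}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\ISS}{\mathcal S}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{Theorem}{section}
\numberwithin{equation}{section}

\begin{document}
\title{Spherically Symmetric Random Permutations\\ via Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gnedin and Gorin classified the extreme infinitely spherically symmetric random permutations for the Hamming, Kendall-tau and Cayley metrics. We give a short self-contained proof of all three classifications. It rests on switchings, which alter a permutation without moving it off its sphere, and on Jensen's inequality applied to permutations of three elements. No Martin boundary theory, stochastic monotonicity, asymptotic enumeration or law of large numbers is used.
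\end{abstract}

\section{Introduction}

A theorem of de Finetti type lists the indecomposable processes with a given symmetry, from which all others are obtained by mixing. For real sequences whose initial segments are conditionally uniform on Euclidean spheres, the list is due to Freedman \cite{Freedman} and consists of the centred i.i.d.\ Gaussian sequences. Gnedin and Gorin \cite{GG} raised the same question for spheres in the symmetric groups and settled it for three metrics. The Kendall-tau metric leads to the Mallows distributions and the Cayley metric to the Ewens distributions. For the Hamming metric, an extreme process fixes each integer independently with some probability $\alpha$ and permutes the others uniformly.

The proof in \cite{GG} first represents an extreme process as a limit of uniform distributions on spheres. For each metric it then shows that projections of spheres are stochastically monotone in the radius, and uses a law of large numbers to squeeze the limit between members of the expected family. A second proof in the Hamming case goes through asymptotic enumeration. The Cayley case had been treated by monotonicity in \cite{Gibbs}. It also belongs to the boundary problem for inhomogeneous Bernoulli trials, see \cite{Pitman} and \cite{Gnedin}; the latter paper combines monotonicity with Mineka's zero-one law \cite{Mineka}. General integer-valued increments are studied in \cite{BH}.

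Here we do not compare spheres of different radii, and we never need to know how the radius grows. For the Hamming metric we multiply a large permutation by a permutation of the first $n$ integers. This typically preserves the number of fixed points, and the mixture representation follows directly, with an error bound. For the other two metrics we move one inversion, or one cycle, from the beginning of the growth process to its distant future. This shows that an extreme law is geometric as a function of the radius. In all three cases the converse holds because two particular probabilities trace a strictly convex curve as the parameter varies.

The three theorems, and the families that appear in them, are those of \cite{GG}. Our contribution is the proof, and its ingredients have classical precedents. Obtaining an exponential form from the minimality of a harmonic function goes back to Choquet and Deny \cite{CD} and to Doob, Snell and Williamson \cite{DSW}. Trading a unit of a conserved quantity with a remote region is an idea from the theory of canonical Gibbs states \cite{Georgii}, and the overlap of a distribution with its unit shift is the quantity behind Mineka's criterion. In the Hamming case we use the equivariance of the projections observed in \cite{KOV} and the urn comparison of Diaconis and Freedman \cite{DF}. What we need of these ideas is proved below. The only result quoted beyond elementary probability is the Krein--Milman theorem: a compact convex subset of a locally convex Hausdorff space is the closed convex hull of its extreme points.

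\section{Virtual permutations}

We follow the framework of \cite{GG}. The group $S_n$ of permutations of $[n]=\{1,\dots,n\}$ carries a metric, and a \emph{sphere} always means a sphere centred at the identity. A random element of $S_n$ is \emph{spherically symmetric} if its probability function is constant on each sphere. With each metric comes a system of projections $f_n:S_n\to S_{n-1}$, specified in the sections below. We write $f_{\nu\downarrow n}:S_\nu\to S_n$ for their composition, and call $\pi\in S_\nu$ an \emph{extension} of $f_{\nu\downarrow n}(\pi)$.

A random \emph{virtual permutation} is a sequence $(\Pi_1,\Pi_2,\dots)$ with $\Pi_n\in S_n$ and $f_{n+1}(\Pi_{n+1})=\Pi_n$. We identify its law with the function $P(\sigma)=\prob(\Pi_n=\sigma)$, $\sigma\in S_n$, on the disjoint union of the $S_n$. The functions that arise are exactly the nonnegative solutions of the addition rule
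\begin{equation}\label{add}
P(\sigma)=\sum_{\pi:\,f_{n+1}(\pi)=\sigma}P(\pi),\qquad \sigma\in S_n,\ n\ge1,
\end{equation}
with $P(e)=1$, where $e$ is the sole element of $S_1$. The law is \emph{infinitely spherically symmetric} (ISS) if $P$ is constant on every sphere of every $S_n$. The ISS laws form a convex set $\ISS$, compact under pointwise convergence. The problem is to find its extreme points.

\begin{Lemma}\label{dom}
Let $P$ be extreme in $\ISS$. If $Q$ satisfies \eqref{add}, is constant on spheres, and $0\le Q\le P$, then $Q=Q(e)P$.
\end{Lemma}

\begin{proof}
Put $\lambda=Q(e)$. If $\lambda$ is $0$ or $1$, then \eqref{add} forces $Q=0$ or $P-Q=0$, respectively. Otherwise $P$ is a proper convex combination of the ISS laws $Q/\lambda$ and $(P-Q)/(1-\lambda)$, so both equal $P$.
\end{proof}

The next lemma will conclude the proof for each metric.

\begin{Lemma}\label{curve}
Let $t\mapsto P_t$ be a continuous map from $[0,1]$ or $[0,\infty]$ to $\ISS$. Suppose there are permutations $\tau,\omega$ and a strictly convex function $\varphi$ such that $t\mapsto P_t(\tau)$ is injective and
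\[
P_t(\omega)=\varphi(P_t(\tau))\quad\text{for all } t.
\]
Then the following are equivalent:
\begin{itemize}
\item[\rm(a)] every ISS law is a mixture $\int P_t\,\mu(dt)$ with $\mu$ a probability measure;
\item[\rm(b)] every extreme ISS law is one of the $P_t$.
\end{itemize}
If they hold, the extreme ISS laws are exactly the $P_t$.
\end{Lemma}

\begin{proof}
Probability measures on a compact interval form a weakly compact set, so the mixtures form a compact convex subset of $\ISS$. Hence (b) implies (a) by the Krein--Milman theorem. Conversely, let $P=\int P_t\,\mu(dt)$ be extreme. Lemma \ref{dom} gives $\int_A P_t\,\mu(dt)=\mu(A)P$ for each Borel set $A$. Let $A$ run through shrinking neighbourhoods of a point $s$ in the support of $\mu$. By continuity, $P=P_s$.

Finally, assume (a) and let $P_s=\frac12(P'+P'')$ with $P',P''\in\ISS$. Take mixing measures $\mu',\mu''$ for $P',P''$, and put $\mu=\frac12(\mu'+\mu'')$. Then
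\[
\int\varphi(P_t(\tau))\,\mu(dt)=P_s(\omega)=\varphi(P_s(\tau))=\varphi\Big(\int P_t(\tau)\,\mu(dt)\Big).
\]
Equality in Jensen's inequality forces $P_t(\tau)=P_s(\tau)$ for $\mu$-almost every $t$. Thus $\mu=\delta_s$, whence $\mu'=\mu''=\delta_s$ and $P'=P''=P_s$.
\end{proof}

\section{Hamming spherical symmetry}\label{Hamming}

\subsection{Classification theorem}

The Hamming distance from $\pi\in S_n$ to the identity is $n-F(\pi)$, where $F(\pi)$ is the number of fixed points. The projection $f_n$ removes $n$ from its cycle. Thus $f_{\nu\downarrow n}(\pi)$ sends $i\in[n]$ to the first of $\pi(i),\pi^2(i),\dots$ that lies in $[n]$.

For $J\subset[n]$, let $G_J\subset S_n$ be the subgroup that fixes every point of $J$, and let $U_J$ be the uniform distribution on $G_J$. For $\alpha\in[0,1]$ and $\sigma\in S_n$ put
\begin{equation}\label{Palpha}
\begin{split}
P_\alpha(\sigma)&=\sum_{J\subset[n]}\alpha^{|J|}(1-\alpha)^{n-|J|}\,U_J(\sigma)\\
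&=\sum_{j=0}^{F(\sigma)}\binom{F(\sigma)}{j}\frac{\alpha^j(1-\alpha)^{n-j}}{(n-j)!}\,.
\end{split}
\end{equation}
The projection $f_n$ carries $U_J$ to the distribution $U_{J\cap[n-1]}$ on $S_{n-1}$, so the first expression satisfies \eqref{add}. The second shows that $P_\alpha$ is constant on spheres. Hence $P_\alpha\in\ISS$.

\begin{Theorem}\label{thmH}
For the Hamming metric, the extreme ISS laws are exactly the $P_\alpha$, $\alpha\in[0,1]$.
\end{Theorem}

\subsection{Proof through switching}

We prove a finite form of the mixture representation. The total variation distance between two laws is the largest difference between the probabilities they give to an event.

\begin{Lemma}\label{finite}
Let $\Pi$ be a Hamming-spherically symmetric random element of $S_\nu$, and let $\mu_\nu$ be the law of $F(\Pi)/\nu$. For $n<\nu$, the law of $f_{\nu\downarrow n}(\Pi)$ is within total variation distance $3n^2/(2\nu)$ of the distribution $\int P_\alpha\,\mu_\nu(d\alpha)$ on $S_n$.
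\end{Lemma}

\begin{proof}
Call $\pi\in S_\nu$ \emph{separating} if it sends no point of $[n]$ to a different point of $[n]$. The law of $\Pi$ is invariant under conjugation. So for given $i$ the $\nu-1$ disjoint events $\{\Pi(i)=j\}$, $j\ne i$, are equally likely, and
\begin{equation}\label{sep}
\prob(\Pi\text{ is not separating})\le\frac{n(n-1)}{\nu-1}\le\frac{n^2}{\nu}\,.
\end{equation}

Let $B_J$ be the set of separating permutations whose set of fixed points in $[n]$ is $J$. Take $\pi\in B_J$ and $\rho\in G_J$, extend $\rho$ by the identity outside $[n]$, and switch $\pi$ to $\rho\pi=\rho\circ\pi$. The two permutations can differ only at points of $\pi^{-1}([n]\setminus J)$. Such points lie outside $[n]$ and are sent into $[n]$ by both permutations, so neither fixes them. Therefore $\rho\pi\in B_J$ and $F(\rho\pi)=F(\pi)$, and the switching is a probability-preserving bijection of $B_J$.

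Starting from a point of $[n]$, the orbit of $\rho\pi$ follows that of $\pi$ until the first return to $[n]$, where $\rho$ is applied. That is,
\[
f_{\nu\downarrow n}(\rho\pi)=\rho\, f_{\nu\downarrow n}(\pi).
\]
So, given $\Pi\in B_J$, the projection $f_{\nu\downarrow n}(\Pi)$ lies in $G_J$ and its law is invariant under left multiplication by $G_J$. This conditional law is therefore $U_J$. Writing $R=\{i\in[n]:\Pi(i)=i\}$, we conclude from \eqref{sep} that the law of $f_{\nu\downarrow n}(\Pi)$ is within distance $n^2/\nu$ of
\begin{equation}\label{mix}
\sum_{J\subset[n]}\prob(R=J)\,U_J .
\end{equation}

Given $F(\Pi)=\alpha\nu$, the fixed points of $\Pi$ form a uniformly random subset of $[\nu]$ of that size. Hence $R$ records the successes in $n$ draws without replacement from $\nu$ balls, of which $\alpha\nu$ are marked. With replacement, the probability of $R=J$ would be $\alpha^{|J|}(1-\alpha)^{n-|J|}$, and \eqref{mix} would become $\int P_\alpha\,\mu_\nu(d\alpha)$. Sampling without replacement is sampling with replacement conditioned on drawing no ball twice. This condition fails with probability at most $\binom n2/\nu\le n^2/(2\nu)$, which is the remaining error.
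\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}]
Let $P\in\ISS$, and let $\mu$ be a weak limit point of the laws of $F(\Pi_\nu)/\nu$. Each $P_\alpha(\sigma)$ is continuous in $\alpha$, so Lemma \ref{finite} gives $P=\int P_\alpha\,\mu(d\alpha)$. This is condition (a) of Lemma \ref{curve}. For the cycles $\tau=(12)\in S_2$ and $\omega=(123)\in S_3$ we have
\[
P_\alpha(\tau)=\frac{(1-\alpha)^2}{2},\qquad P_\alpha(\omega)=\frac{(1-\alpha)^3}{6},
\]
so that lemma applies with $\varphi(x)=(2x)^{3/2}/6$.
\end{proof}

\subsection{Complements}

Lemma \ref{finite} applies in particular to the uniform distribution on permutations of $[\nu]$ with $\varkappa$ fixed points. Its projection to $S_n$ is within distance $3n^2/(2\nu)$ of $P_{\varkappa/\nu}$. Consequently these projections converge for all $n$, as $\nu\to\infty$, if and only if $\varkappa/\nu$ converges. This recovers, with a rate, the criterion obtained in \cite{GG} by enumeration. The corresponding criteria for the other two metrics are not needed for the classification, and we do not rederive them.

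\section{Kendall-tau spherical symmetry}

\subsection{Inversions and additive statistics}

The Kendall-tau distance from $\pi$ to the identity is the number of inversions,
\[
I(\pi)=\#\{(i,j): i<j,\ \pi(i)>\pi(j)\}.
\]
The projection $f_n$ erases the last entry of the word $(\pi(1),\dots,\pi(n))$ and replaces the other entries by their relative ranks. (The other projection considered in \cite{GG} erases the letter $n$. It is carried to this one by $\pi\mapsto\pi^{-1}$, which preserves $I$, so the result holds for it too.) The $j+1$ extensions of $\sigma\in S_j$ to $S_{j+1}$ have $I(\sigma),I(\sigma)+1,\dots,I(\sigma)+j$ inversions.

To cover the Cayley metric as well, call an integer-valued function $H$ on permutations an \emph{additive statistic} if
\begin{itemize}
\item[(i)] on each $S_n$ its values are consecutive integers and its level sets are the spheres;
\item[(ii)] for $n\le\nu$, the number $c^{n,\nu}_a$ of extensions $\pi\in S_\nu$ of $\sigma\in S_n$ with $H(\pi)=H(\sigma)+a$ does not depend on $\sigma$, and is zero for $a<0$.
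\end{itemize}
The statistic $I$ is additive, with
\begin{equation}\label{cI}
\sum_a c_a^{n,\nu}z^a=\prod_{j=n}^{\nu-1}(1+z+\dots+z^j).
\end{equation}

\subsection{Mallows distributions}

The Mallows law with parameter $q\in(0,\infty)$ is
\[
P_q(\sigma)=\frac{q^{I(\sigma)}}{\prod_{j=1}^{n-1}(1+q+\dots+q^j)}\,,\qquad\sigma\in S_n.
\]
It satisfies \eqref{add} by \eqref{cI}, so it is ISS. It extends continuously to $q=0$ and $q=\infty$, where it is concentrated on the identity and on $(n,n-1,\dots,1)$, respectively.

\begin{Theorem}\label{thmK}
For the Kendall-tau metric, the extreme ISS laws are exactly the Mallows laws $P_q$, $q\in[0,\infty]$.
\end{Theorem}

The idea is as follows. Let $\sigma,\sigma'\in S_n$ with $I(\sigma')=I(\sigma)+1$, and let $K$ be the number of inversions created in passing from $\Pi_N$ to $\Pi_{N+1}$, where $N\ge n$. Moving one inversion from the start of the process to that step gives
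\[
\prob(\Pi_n=\sigma',\,K<N)=\prob(\Pi_n=\sigma,\,K>0).
\]
For an extreme law, both sides factorise in the limit $N\to\infty$ by Lemma \ref{dom}. Hence the ratio $P(\sigma'):P(\sigma)$ is the same for all such pairs. The next lemma carries this out, with the single step replaced by a block of steps.

\begin{Lemma}\label{geom}
Let $H$ be an additive statistic. Suppose that for every $N\ge1$ there is $M>N$ such that the numbers $c_a=c_a^{N,M}$ satisfy
\begin{equation}\label{block}
c_0\ge c_1\ge c_2\ge\cdots\qquad\text{and}\qquad c_1\ge c_0/2 .
\end{equation}
Then for each extreme ISS law $P$ there is $t\in[0,\infty]$ such that, on every $S_n$, $P$ is proportional to $t^{H}$. For $t=0$ and $t=\infty$ this means that $P$ is uniform on the sphere where $H$ is minimal and maximal, respectively.
\end{Lemma}

\begin{proof}
Fix $N$ and a corresponding $M$, and put
\[
K=H(\Pi_M)-H(\Pi_N),\qquad X=\frac{c_{K+1}}{c_K},\qquad Y=\mathbf 1(K\ge1).
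\]
Note that $c_K>0$ by the definition of $c_a$. By \eqref{block}, $X$ and $Y$ lie in $[0,1]$, and $X+Y\ge1/2$. For $\sigma\in S_n$ with $n\le N$ define
\[
u_N(\sigma)=\ex[X\,\mathbf 1(\Pi_n=\sigma)],\qquad v_N(\sigma)=\ex[Y\,\mathbf 1(\Pi_n=\sigma)].
\]
These functions lie between $0$ and $P$, satisfy \eqref{add} for $n<N$, and have $u_N(e)+v_N(e)\ge1/2$.

Let $p_m$ be the common value of $P$ on $\{\pi\in S_M:H(\pi)=m\}$, with $p_m=0$ if this set is empty. Put $g_n(m)=\sum_b c_b^{n,N}p_{m+b}$. Extending $\sigma$ first to $S_N$ and then to $S_M$, we obtain
\[
\prob(\Pi_n=\sigma,\,K=a)=c_a\,g_n(H(\sigma)+a).
\]
Since $c_a=0$ implies $c_{a+1}=0$ for $a\ge0$, it follows that
\[
u_N(\sigma)=\sum_{a\ge0}c_{a+1}\,g_n(H(\sigma)+a),\qquad
v_N(\sigma)=\sum_{a\ge1}c_a\,g_n(H(\sigma)+a).
\]
Thus $u_N$ and $v_N$ are constant on spheres. Shifting the summation index gives the switching identity
\begin{equation}\label{switch}
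u_N(\sigma')=v_N(\sigma)\qquad\text{for }\sigma,\sigma'\in S_n\text{ with }H(\sigma')=H(\sigma)+1.
\end{equation}

Now let $N\to\infty$ along a subsequence on which $u_N$ and $v_N$ converge at every permutation. By Lemma \ref{dom} the limits are $\beta P$ and $\gamma P$ for some constants $\beta,\gamma\ge0$, and $\beta+\gamma\ge1/2$. So \eqref{switch} becomes
\[
\beta P(\sigma')=\gamma P(\sigma),
\]
for all $n$ and all pairs as in \eqref{switch}. As the values of $H$ on $S_n$ are consecutive, the claim follows with $t=\gamma/\beta\in[0,\infty]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmK}]
Take $H=I$ and $M=N+1$. Then $c_0=\dots=c_N=1$ and all further $c_a$ vanish, so \eqref{block} holds. By Lemma \ref{geom} every extreme law is a Mallows law, which is condition (b) of Lemma \ref{curve}. For the words $\tau=(2,1)$ and $\omega=(3,2,1)$ we have
\[
P_q(\tau)=\frac{q}{1+q},\qquad P_q(\omega)=\frac{q^3}{(1+q)(1+q+q^2)}\,.
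\]
Thus $P_q(\omega)=\varphi(P_q(\tau))$ with $\varphi(x)=x^3/(1-x+x^2)$. This function is strictly convex on $[0,1]$, because $\varphi''(x)=6x(1-x)/(1-x+x^2)^3$. So Lemma \ref{curve} applies.
\end{proof}

\section{Cayley spherical symmetry}

The Cayley distance from $\pi\in S_n$ to the identity is the least number of transpositions with product $\pi$. It equals $n-C(\pi)$, where $C(\pi)$ is the number of cycles. The projections are those of Section \ref{Hamming}. Among the extensions of $\sigma\in S_j$ to $S_{j+1}$, there are $j$ with $C(\sigma)$ cycles and one with $C(\sigma)+1$ cycles. So $C$ is an additive statistic, with
\begin{equation}\label{cC}
\sum_a c_a^{n,\nu}z^a=\prod_{j=n}^{\nu-1}(j+z).
\end{equation}
The Ewens law with parameter $\theta\in(0,\infty)$ is
\[
P_\theta(\sigma)=\frac{\theta^{C(\sigma)}}{\theta(\theta+1)\cdots(\theta+n-1)}\,,\qquad\sigma\in S_n,
\]
and it is ISS by \eqref{cC}. It extends continuously to $\theta=0$, where it is uniform on the $n$-cycles, and to $\theta=\infty$, where it is concentrated on the identity.

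\begin{Theorem}\label{thmC}
For the Cayley metric, the extreme ISS laws are exactly the Ewens laws $P_\theta$, $\theta\in[0,\infty]$.
\end{Theorem}

\begin{proof}
Take $H=C$ and $M=2N$. By \eqref{cC}, $c_a/c_0$ is the elementary symmetric polynomial $e_a$ in the $N$ numbers $\frac1N,\dots,\frac1{2N-1}$. Their sum $e_1$ lies in $[\frac12,1]$, and $e_{a+1}\le e_1e_a\le e_a$. So \eqref{block} holds, and by Lemma \ref{geom} every extreme law is an Ewens law. For the cycles $\tau=(12)\in S_2$ and $\omega=(123)\in S_3$ we have
\[
P_\theta(\tau)=\frac1{\theta+1},\qquad P_\theta(\omega)=\frac1{(\theta+1)(\theta+2)}\,.
\]
Hence Lemma \ref{curve} applies with $\varphi(x)=x^2/(1+x)$, for which $\varphi''(x)=2/(1+x)^3>0$.
\end{proof}

\end{document}
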